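# Integrable lattices for every generalised AKNS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra $\mathfrak g$ and every nonzero real Cartan element $A$, we construct a hierarchy of local lattice equations that discretises the AKNS hierarchy of $(\mathfrak g,A)$. The fields have canonical Poisson brackets and admit one-field reductions. Near the vacuum we invert the spectral transform and, for regular $A$, give explicit action-angle variables. For the compact real form we prove that lattice solutions converge in $L^2$ in the continuum limit, for all flows, all times and all $L^2$ data.

## 1 Introduction

Merola, Ragnisco and Tu [1] found a lattice version of the vector AKNS hierarchy with canonical Poisson brackets. They treated its spectral problem and action-angle variables in the $2\times2$ case, and computed the formal continuum limit of its recursion operator. Their lattice has no one-field reduction, which they regarded as the likely cost of its canonical and vector structure.

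The vector hierarchy is one member of the family attached to the problem
$$\phi_x=(-i\zeta A+Q)\phi ,\tag{1}$$
where $A$ and $Q$ lie in a simple Lie algebra $\mathfrak g$. This family also contains the $N$-wave and Fordy–Kulish equations [2, 3]. We discretise the whole family, keeping both the canonical brackets and the reductions. The idea is to place the component of $Q$ along a root $\alpha$ on its own arithmetic progression, of step $1/\alpha(A)$. When these steps are incommensurate, the lattice is quasi-periodic.

Several earlier discretisations have some of these properties. The scalar lattices of Ablowitz–Ladik [4] and Izergin–Korepin [5] admit the reduction. Tsuchida [6] obtained vector and matrix lattices with a Hermitian reduction and an ultralocal, non-canonical bracket. Jordan, quantum and matrix relatives of [1] appear in [7, 8, 9], and further multicomponent lattices in [10]. To our knowledge, no local Hamiltonian lattice hierarchy was available for general $(\mathfrak g,A)$, and in particular none for $G_2$, $F_4$ or $E_8$.

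The closest convergence results are those of Killip, Ouyang, Visan and Wu [11]. They concern two scalar flows: NLS with $L^2$ data and mKdV with $H^1$ data. For the compact form, we obtain $L^2$ convergence for every flow and every $(\mathfrak g,A)$.

Our model also has drawbacks. Its Hamiltonians are not polynomial, because the canonical variables come from brackets of Ablowitz–Ladik type by an on-site change of variables. Moreover, the $U(N)$ symmetry of the vector case is no longer manifest.

We borrow several ideas.

- Products of root $SL_2$ factors along a walk through affine alcoves, and their triangular factorisation, are studied by Pickrell and Pittman-Polletta [12].
- The simple form of the standard Poisson bracket in such coordinates is known from [13, 14], and its link with the Ablowitz–Ladik lattice from [15].
- In rank one, the passage between lattices and Dirac combs is familiar from [16].
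- We adapt the dressing of Drinfeld–Sokolov [17], the Jost solutions of Beals–Coifman [18], and the $SL_2$ factorisation of scattering data of Beals–Sattinger [19].
- The description of flows by entire matrices acting on Jost or Weyl solutions is used in [3, 20, 21].

Section 2 constructs the hierarchy. Section 3 treats the direct and inverse problem, and Section 4 derives the action-angle variables from the r-matrix. The continuum limit is proved in Section 5. Section 6 lists what remains open.

## 2 Poisson structure and local flows

Realise $\mathfrak g\subset\mathfrak{sl}_d(\mathbb C)$ so that it is stable under $\dagger$ and its diagonal elements form a Cartan subalgebra $\mathfrak h$. Let $G$ be the corresponding connected group. Choose root vectors with $e_{-\alpha}=e_\alpha^\dagger$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Put $\kappa_\alpha=\operatorname{tr}e_\alpha e_{-\alpha}>0$, so that $\operatorname{tr}B\alpha^\vee=\kappa_\alpha\alpha(B)$ for $B\in\mathfrak h$.

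Fix a real $A\in\mathfrak h$, $A\ne0$, and set
$$\Delta_A=\{\alpha:\alpha(A)>0\},\qquad \delta=\min_{\Delta_A}\alpha(A),\qquad \mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+ .$$
Here $\mathfrak l$ is the centraliser of $A$, with centre $\mathfrak z$, and $\mathfrak n^\pm$ is spanned by the $e_{\pm\alpha}$ with $\alpha\in\Delta_A$. The corresponding groups are $L$, $N^\pm$ and $P^\pm=LN^\pm$. We order the basis of $\mathbb C^d$ so that $A_1\ge\dots\ge A_d$ and the upper triangular elements of $\mathfrak g$ form a Borel subalgebra.

For series in a parameter $\mu$, let $\langle X,Y\rangle$ be the constant term of $\operatorname{tr}XY$. Given a real $\xi\in\mathfrak h$, define a grading for each $s\in\mathbb R$ by
$$\deg_s(e_\alpha\mu^n)=n+\alpha(\xi+sA),\qquad \deg_s(\mathfrak h\mu^n)=n .$$

A *site* is a pair $(\alpha,n)\in\Delta_A\times\mathbb Z$. It is located at the value of $s$ where $\deg_s(e_\alpha\mu^n)=0$. We choose $\xi$ so that these locations are distinct and $\alpha(\xi)\notin\mathbb Z$ for the roots of $\mathfrak l$. This excludes only countably many hyperplanes.

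List the sites as $(\alpha_k,n_k)$, $k\in\mathbb Z$, with increasing locations $s_k$. A unit interval contains a bounded number of them. Write $\kappa_k=\kappa_{\alpha_k}$ and $e_k^\pm=e_{\pm\alpha_k}\mu^{\pm n_k}$. Let $\varphi_k$ be the homomorphism from $SL_2$ to $G[\mu,\mu^{-1}]$ defined by $e_k^\pm$.

Each site carries two fields, whose only nonzero brackets are
$$\{q_k,r_l\}=\delta_{kl}/\kappa_k .\tag{2}$$
A rescaling of the fields removes the constants $\kappa_k$. With $\chi(z)=\sqrt{(e^z-1)/z}$, which is holomorphic for $|\operatorname{Im}z|<2\pi$, put
$$a_k=e^{q_kr_k/2},\qquad b_k=q_k\chi(q_kr_k),\qquad c_k=r_k\chi(q_kr_k).$$
Then $a_k^2-b_kc_k=1$ and $\{b_k,c_k\}=a_k^2/\kappa_k$. Our spectral problem is
$$\psi_k=U_k\psi_{k-1},\qquad U_k(\mu)=\varphi_k\begin{pmatrix}a_k&b_k\\c_k&a_k\end{pmatrix}.\tag{3}$$

To describe the reductions, let $\sigma$ be an antilinear involution of $\mathfrak g$ with $\sigma B=-B^\dagger$ on $\mathfrak h$ and $\sigma e_\alpha=\epsilon_\alpha e_{-\alpha}$, where $\epsilon_\alpha=\pm1$. Every real form with a compact Cartan subalgebra arises in this way. The compact form has all $\epsilon_\alpha=-1$. We call $f\in\mathfrak z[\mu,\mu^{-1}]$ *admissible* if it is anti-Hermitian for $|\mu|=1$.

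**Theorem 1.** *To each $f\in\mathfrak z[\mu,\mu^{-1}]$ there correspond, linearly in $f$, a Hamiltonian $H_f$ on finitely supported fields and matrices $V_k\in\mathfrak g[\mu,\mu^{-1}]$ with the following properties.*

*(a) The density of $H_f$ at site $k$, and the coefficients of $V_k$, are polynomials in $q_jr_j$, $a_j^{\pm1}$, $b_j$, $c_j$ with $|j-k|\le C_f$. When these fields vanish, $V_k=f$.*

*(b) The flow of $H_f$ is the zero-curvature equation*
$$\dot U_k=V_kU_k-U_kV_{k-1}.\tag{4}$$

*(c) $\{H_f,H_{f'}\}=0$ for all $f,f'$.*

*(d) For admissible $f$, the flow preserves each reduction $r_k=\epsilon_{\alpha_k}\bar q_k$. Under the compact reduction $r_k=-\bar q_k$ it is globally defined on $\ell^2$.*

The proof is constructive and rests on two lemmas. Let $R_k$ multiply each homogeneous element by the sign of its degree $\deg_s$, for $s_k<s<s_{k+1}$, with $R_k=0$ on $\mathfrak h$. This is the standard r-matrix of the loop algebra, in a polarisation that moves with $k$.

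**Lemma 1.** *Suppose $X_k=\operatorname{Ad}U_k\,X_{k-1}$ and $dF=\sum_k\langle X_k,dU_kU_k^{-1}\rangle$. Then*
$$\{U_k,F\}U_k^{-1}=\tfrac12\big(R_kX_k-\operatorname{Ad}U_k\,R_{k-1}X_{k-1}\big).\tag{5}$$

*Proof.* We drop the index $k$ where possible. A $2\times2$ multiplication gives
$$dU\,U^{-1}=\Omega+\operatorname{Ad}U\,\Omega,\qquad \Omega=(db\,e^++dc\,e^-)/2a .$$
Let $y_\pm$ be the coefficients of $e^\pm$ in $X_k+X_{k-1}$. Site $k$ contributes $\kappa(y_-db+y_+dc)/2a$ to $dF$. Hence
$$\{b,F\}=ay_+/2,\qquad \{c,F\}=-ay_-/2 .\tag{6}$$
Let $J_k$ act as $\pm1$ on $e^\pm$ and as $0$ on $\mathfrak h[\mu^{\pm1}]$ and all other root vectors. Then (6) says that $\Omega=\frac14J_k(X_k+X_{k-1})$ along the flow of $F$.

The element $u=be^++ce^-$ commutes with $U$, so $\langle X_k-X_{k-1},u\rangle=0$. Therefore the coefficients $z_\pm$ of $e^\pm$ in $X_k-X_{k-1}$ satisfy $z_+c+z_-b=0$. This means that $z_+e^+-z_-e^-=J_k(X_k-X_{k-1})$ commutes with $u$, and hence with $U$. It follows that
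$$\{U,F\}U^{-1}=\tfrac12\big(J_kX_k+\operatorname{Ad}U\,J_kX_{k-1}\big).$$
Finally, $R_k=R+J_k$ and $R_{k-1}=R-J_k$, where $R$ is the sign of $\deg_{s_k}$. Since $U$ has degree zero at $s_k$, $R$ commutes with $\operatorname{Ad}U$. This gives (5). $\square$

Let $\Gamma_s\subset G((\mu))$ be the exponential of the part of $\mathfrak g((\mu))$ with $\deg_s>0$. Let $\Gamma_s^\pm$ and $\Gamma^0$ be its subgroups with values in $N^\pm$ and $L$. By induction on the degree, $\Gamma_s$ is uniquely the product of these three subgroups, in any order, and the factorisation respects the filtration by degree. We write $\Gamma_{(k)}$ for $\Gamma_s$ with $s_k<s<s_{k+1}$.

**Lemma 2.** *There are $\Psi_k\in\Gamma_{(k)}$ and $D_k\in\Gamma^0a_k^{-\alpha_k^\vee}$ with*
$$U_k\Psi_{k-1}=\Psi_kD_k .\tag{7}$$
*Their terms of bounded degree are polynomials in $a_j^{\pm1},b_j,c_j$ with $|j-k|$ bounded. These terms are those of the identity when the fields at those sites vanish.*

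*Proof.* Write $U_k=e^{(b/a)e^+}g$ with $g=a^{-\alpha^\vee}e^{(c/a)e^-}$. Take $Z\in\Gamma^+_{(k-1)}=\Gamma^+_{s_k}$. As $g$ has degree zero at $s_k$, we can factor $gZg^{-1}=Z_+Z_0Z_-$ in $\Gamma^+_{s_k}\Gamma^0\Gamma^-_{s_k}$. Thus
$$U_kZ\in\rho_k(Z)\,Z_0a^{-\alpha^\vee}N^-((\mu)),\qquad \rho_k(Z)=e^{(b/a)e^+}Z_+\in\Gamma^+_{(k)}.\tag{8}$$

If $Z^{-1}Z'$ has $\deg_{s_k}\ge\varrho>0$, so has $\rho_k(Z)^{-1}\rho_k(Z')$. Moreover, degrees in $\mathfrak n^+((\mu))$ grow with $s$ at rate at least $\delta$. So changing the input at site $j$ alters $\rho_k\circ\dots\circ\rho_j$ only in degrees $\deg_s\ge\delta(s-s_j)$, for $s_k<s<s_{k+1}$. Hence
$$Z_k^+=\lim_{j\to-\infty}\rho_k\circ\dots\circ\rho_j(1)$$
exists, and its terms of degree less than $\varrho$ involve only sites within distance $\varrho/\delta$ of $s$. By (8),
$$U_kZ^+_{k-1}\in Z_k^+D_kN^-((\mu)),\qquad D_k=Z_0a_k^{-\alpha_k^\vee}.$$

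The same recursion, run leftwards with $U_k^{-1}$, gives $Z_k^-\in\Gamma^-_{(k)}$ with $U_kZ^-_{k-1}\in Z_k^-P^+((\mu))$. Factor $(Z_k^+)^{-1}Z_k^-$ in $\Gamma_{(k)}^-\Gamma^0\Gamma_{(k)}^+$, call the first factor $n_k^-$, and set $\Psi_k=Z_k^+n_k^-$. Then $\Psi_k$ lies in both $Z_k^+N^-((\mu))$ and $Z_k^-P^+((\mu))$. Consequently
$$\Psi_k^{-1}U_k\Psi_{k-1}\in D_kN^-((\mu))\cap P^+((\mu))=\{D_k\}.$$
Modulo terms of high degree, all the operations used are polynomial. $\square$

Up to relabelling, only finitely many polynomials occur for a given degree bound as $k$ varies. Indeed, conjugation by $\mu^y$, with $y$ in the coroot lattice, moves $\xi+sA$ into a fixed bounded set. Such a set meets only finitely many of the hyperplanes $\alpha+n=0$.

Put $\lambda_k=\log Z_0-\frac12q_kr_k\alpha_k^\vee$. Now repeat the construction in $G((\mu^{-1}))$, with negative degrees and with $N^+$ and $N^-$ exchanged. This gives $\tilde\Psi_k$, $\tilde D_k$ and $\tilde\lambda_k$, where $\tilde\lambda_k$ has the term $+\frac12q_kr_k\alpha_k^\vee$. For finitely supported fields, iterating (8) shows that the monodromy matrix $T=\cdots U_kU_{k-1}\cdots$ satisfies
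$$T\in N^+\Big(\prod D_k\Big)N^-,\qquad T\in N^-\Big(\prod\tilde D_k\Big)N^+ ,\tag{9}$$
over $\mathbb C((\mu))$ and $\mathbb C((\mu^{-1}))$ respectively.

*Proof of Theorem 1.* Set $W_k=\Psi_kf\Psi_k^{-1}$ and $\tilde W_k=\tilde\Psi_kf\tilde\Psi_k^{-1}$, and define
$$H_f=\sum_k\langle f,\tilde\lambda_k-\lambda_k\rangle,\qquad V_k=\tfrac12(R_k+1)\tilde W_k-\tfrac12(R_k-1)W_k .\tag{10}$$

(a) The degrees in $W_k$ are bounded below and those in $\tilde W_k$ are bounded above. So $V_k$ contains only terms of bounded degree, and Lemma 2 applies.

(b) Since $f$ commutes with $L$, (7) gives $W_k=\operatorname{Ad}U_kW_{k-1}$ and
$$\langle W_k,dU_kU_k^{-1}\rangle=d\langle f,\lambda_k\rangle+\langle f,\Psi_k^{-1}d\Psi_k\rangle-\langle f,\Psi_{k-1}^{-1}d\Psi_{k-1}\rangle .$$
The last two terms telescope, and the same holds with tildes. So Lemma 1 applies to $H_f$ with $X_k=\tilde W_k-W_k$. Adding $\frac12(\tilde W_k+W_k)$ to $\frac12R_kX_k$ does not change the right side of (5). This proves (4).

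(c) Let $X_k'$ correspond to $f'$. By (4),
$$\{H_{f'},H_f\}=\sum_k\big(\langle X_k',V_k\rangle-\langle X'_{k-1},V_{k-1}\rangle\big).$$
For large $|k|$ we have $V_k=f$, and $X_k'$ vanishes in the relevant degrees. So the sum is zero.

(d) Extend $\sigma$ to loops by $(\sigma X)(\mu)=\sigma(X(1/\bar\mu))$. It reverses degrees, exchanges $\mathfrak n^\pm$, and fixes $f$. Under the reduction it also fixes each $U_k$. It therefore exchanges the two constructions, and $\sigma X_k=-X_k$. Thus $y_-=-\epsilon\bar y_+$ in (6), so $\dot c=\epsilon\dot{\bar b}$, and the reduction is preserved.

In the compact case the vector field vanishes at $0$. It is Lipschitz on bounded subsets of $\ell^2$, because only finitely many local expressions occur. By (c) and density, the flow conserves $H_A=-\sum\kappa_k\alpha_k(A)|q_k|^2$, which controls the $\ell^2$ norm. $\square$

We give two examples.

1. For constant $f=B$ we get $H_B=\sum\kappa_k\alpha_k(B)q_kr_k$ and $\dot q_k=\alpha_k(B)q_k$.

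2. In the vector case, $\mathfrak g=\mathfrak{sl}_{N+1}$ and $A=E_{11}-\frac1{N+1}$. The $N$ roots alternate cyclically along the lattice. By (9), $H_{A\mu}$ is the coefficient of $\mu^{-1}$ in $\log T_{11}$, and $H_{A/\mu}$ is the coefficient of $\mu$ in $\log(T^{-1})_{11}$. Multiplying out gives
$$H_{A\mu}=\sum_k\frac{c_kb_{k+N}}{a_k\cdots a_{k+N}},\qquad H_{A/\mu}=\sum_k\frac{b_kc_{k+N}}{a_k\cdots a_{k+N}} .$$
Take $r_k=-\bar q_k$ and $f=iA(\mu+\mu^{-1}-2)$, and put $z_k=q_k\chi(|q_k|^2)$. The flow is $\dot q_k=i\,\partial\mathsf E/\partial\bar q_k$, with
$$\mathsf E=2\sum_k\Big[\operatorname{Re}(\bar z_kz_{k+N})\prod_{j=1}^{N-1}\sqrt{1+|z_{k+j}|^2}-\log(1+|z_k|^2)\Big].\tag{11}$$
This is a canonical one-field lattice for the $N$-component Manakov system. For $N=1$ it is the Ablowitz–Ladik equation.

The second example contains the spectral problem of [1]. For small $\xi$, group the $N$ sites with equal $n_k$. After conjugation by a power of $\mu^A$, their product can be factored in $N^-LN^+$. A nonlocal $L$-valued gauge transformation removes the middle factors. Regrouping then gives the step matrix $e^{q}\mu^Ae^{r}$, with $q\in\mathfrak n^+$ and $r\in\mathfrak n^-$, which is that of [1] up to a scalar. We do not claim that this gauge transformation is canonical.

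## 3 Direct and inverse problem

*Direct problem*

In this part we impose the compact reduction. Let $\mathcal P$ be the space of anti-Hermitian $L^2$ functions on $\mathbb R$ with values in $\mathfrak n^+\oplus\mathfrak n^-$.

For a mesh $h>0$, put $x_k=hs_k$ and $\Sigma_k=[x_k,x_k+h/\alpha_k(A))$. The cells $\Sigma_k$ belonging to one root tile the line. We identify $q\in\ell^2$ with the step function
$$Q=\sum_k\frac{\alpha_k(A)}h\,1_{\Sigma_k}\,(q_ke_{\alpha_k}-\bar q_ke_{-\alpha_k})\in\mathcal P .$$
Its norm is conserved, since $\|Q\|^2=-2H_A/h$.

Put $\mu=e^{-ih\zeta}$, and $\phi(x)=e^{-i\zeta(h\xi+xA)}\psi_k$ for $x_k\le x<x_{k+1}$. Then (3) becomes
$$\phi_x=-i\zeta A\phi\quad(x\ne x_k),\qquad \phi(x_k)=U_k(1)\phi(x_k-).\tag{12}$$
The jumps $U_k(1)$ are unitary. Let $\mathcal T_Q(x,y,\zeta)$ be the transfer matrix of (12). We include the value $h=0$, which means problem (1) with any $Q\in\mathcal P$.

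The AKNS flows are indexed by the polynomials $f\in\mathfrak z[\zeta]$ that are anti-Hermitian for real $\zeta$ [2, 3, 17]. Each is the compatibility condition of (1) with $\phi_t=V\phi$. Here $V$ is a $\mathfrak g$-valued polynomial in $\zeta$, $Q$ and the derivatives of $Q$. It is anti-Hermitian for real $\zeta$ and equals $f$ when $Q=0$. We use nothing else about $V$. A *Schwartz solution* is a solution that is $C^1$ in time with values in the Schwartz class.

Write $\eta=\operatorname{Im}\zeta$ and $\mathbb C_+=\{\eta>0\}$. For a $G$-valued meromorphic function $M$ on $\mathbb C_+$, set
$$[M]=\sup_D\int_{D\cap\mathbb C_+}\log\|M\|\,d^2\zeta ,$$
where $D$ runs over all unit discs. Since $\det M=1$, we have $\log\|M\|\ge0$ and $\|M^{-1}\|\le\|M\|^{d-1}$.

**Theorem 2.** *For each $K$ there are $C$ and $\eta_0$ with the following property. If $0\le h\le1/\eta_0$ and $\|Q\|\le K$, there is a $G$-valued Jost matrix $m_Q(x,\zeta)$, meromorphic in $\mathbb C_+$, such that:*

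*(a) $m_Q(x)=\mathcal T_Q(x,y)\,m_Q(y)\,e^{i\zeta A(x-y)}$.*

*(b) $[m_Q(x)]\le C$, and $\|m_Q(x)-1\|\le C(h+1/\eta)^{1/2}$ for $\eta\ge\eta_0$.*

*(c) Let $Q(t)$ solve the lattice flow of an admissible $f$, or be a Schwartz solution of the AKNS flow $f$. Then there is a $G$-valued $\Phi(x,t,\zeta)$, entire in $\zeta$ and unitary for real $\zeta$, with*
$$\mathcal T_{Q(t)}(x,y)=\Phi(x)\mathcal T_{Q(0)}(x,y)\Phi(y)^{-1},\qquad m_{Q(t)}(x)=\Phi(x)m_{Q(0)}(x)e^{-tf}.\tag{13}$$

*(d) Let $Q^\nu$ be lattice states with meshes $h_\nu\to0$. If $Q^\nu\to Q$ weakly in $L^2$, then $\mathcal T_{Q^\nu}\to\mathcal T_Q$ pointwise. If $Q^\nu\to Q$ strongly, then $m_{Q^\nu}(x,\zeta)\to m_Q(x,\zeta)$ for $\zeta$ outside a discrete set.*

*Proof.* We write the estimates for $h>0$. For $h=0$, sums over sites become integrals.

Let $\mathbf e_i$ be the standard basis of $\mathbb C^d$. The largest eigenvalue of $A$ on $\Lambda^j\mathbb C^d$ is $A^{(j)}=A_1+\dots+A_j$. Let $\pi$ be the orthogonal projection on its eigenspace, which contains $v_j=\mathbf e_1\wedge\dots\wedge\mathbf e_j$. For $x\ge y$ and $\eta>0$, the operator
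$$\mathcal T^{(j)}(x,y)=e^{i\zeta A^{(j)}(x-y)}\Lambda^j\mathcal T_Q(x,y)$$
is a contraction. The vector $u(x)=\mathcal T^{(j)}(x,y)v_j$ satisfies
$$u(x)=v_j+\sum_{y<x_k\le x}e^{i\zeta(A^{(j)}-A)(x-x_k)}\big(U_k(1)-1\big)u(x_k-).$$

We have $U_k(1)-1=O(|q_k|)$. Also $\pi(U_k(1)-1)\pi=O(|q_k|^2)$, because $\pi e_{\pm\alpha_k}\pi=0$. Hence, for some $\delta'>0$,
$$|(1-\pi)u(x)|\le C\sum|q_k|e^{-\delta'\eta(x-x_k)},$$
$$|\pi u(x)-v_j|\le C\sum\big(|q_k|^2+|q_k|\,|(1-\pi)u(x_k-)|\big).$$
Now $\sum_ke^{-\delta'\eta|x-x_k|}\le C(1+1/h\eta)$. By the Cauchy–Schwarz inequality and Schur's test, the two quantities are $O(\varepsilon)$ and $O(\varepsilon^2)$, where
$$\varepsilon^2=(h+1/\eta)\int_y^{x+h/\delta}|Q|^2 .$$
Since also $|u|\le1$, we obtain
$$|\mathcal T^{(j)}(x,y)v_j-v_j|\le C\varepsilon .\tag{14}$$
The same bound holds for the row $v_j^\dagger\mathcal T^{(j)}(x,y)$.

By (14) and the contraction property, the limits
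$$u_j(x)=\lim_{y\to-\infty}\mathcal T^{(j)}(x,y)v_j,\qquad w_j(x)=\lim_{y\to+\infty}v_j^\dagger\mathcal T^{(j)}(y,x)$$
exist, at a rate controlled by the tails of $Q$. They are holomorphic in $\mathbb C_+$ and bounded by $1$. The functions $\tau_j=w_ju_j$ do not depend on $x$, and $|\tau_j|\le1$. For $\eta_0$ large, (14) gives $|\tau_j|\ge\frac12$ when $\eta\ge\eta_0$. With $\tau_0=w_0=1$, define the columns of $m_Q$ by the interior product
$$m_Q\mathbf e_j=\tau_{j-1}^{-1}\;w_{j-1}\lrcorner\,u_j ,\tag{15}$$
normalised by $v_{j-1}^\dagger\lrcorner\, v_j=\mathbf e_j$.

(a) First let $Q$ be supported in $(-Y,Y)$, with $Y>|x|$. Put
$$T^-=\mathcal T_Q(x,-Y)e^{i\zeta A(x+Y)},\qquad T^+=e^{i\zeta A(Y-x)}\mathcal T_Q(Y,x).$$
The $\tau_j$ are the leading principal minors of $T^+T^-$. Where they are nonzero, $T^+T^-=b_-n_+$ with $b_-$ lower triangular and $n_+$ upper unitriangular. Both factors lie in $G$, by density of the big cell of $G$. Cramer's rule identifies (15) with $T^-n_+^{-1}$. This matrix lies in $G$ and satisfies (a). Both properties pass to general $Q$ by truncation.

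(b) The second bound follows from (14) and (15). For the first, (15) gives $\log\|m_Q\|\le C-\sum_j\log|\tau_j|$. For $x_0\in\mathbb R$ and $\eta>0$, the Poisson inequality for bounded holomorphic functions gives
$$\frac1\pi\int\frac{-\eta_0\log|\tau_j(p+i\eta)|}{(p-x_0)^2+\eta_0^2}\,dp\le-\log|\tau_j(x_0+i\eta+i\eta_0)|\le\log2 .$$
So the integrals of $-\log|\tau_j|$ over horizontal segments of length $2$ are uniformly bounded. Hence $[m_Q]\le C$.

(c) On the lattice, let $V(x)$ be $V_k$ conjugated by $e^{-i\zeta(h\xi+xA)}$, for $x_k\le x<x_{k+1}$. It is entire in $\zeta$, and anti-Hermitian for real $\zeta$ because $\sigma V_k=V_k$. Its terms have bounded degree and $q(t)$ is continuous in $\ell^2$. Therefore $V(x)\to f$ as $|x|\to\infty$, locally uniformly in $t$ and $\zeta$. The same is true of $V$ for a Schwartz solution.

Let $\Phi_t=V(x)\Phi$, with $\Phi=1$ at $t=0$. The zero-curvature equation gives the first formula in (13), and $\Phi(y)\to e^{tf}$ as $|y|\to\infty$. Writing $f^{(j)}=f_{11}+\dots+f_{jj}$, we get
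$$u_j(t)=e^{-tf^{(j)}}\Lambda^j\Phi\;u_j(0),\qquad w_j(t)=e^{tf^{(j)}}w_j(0)\,\Lambda^j\Phi^{-1}.$$
Thus the $\tau_j$ are conserved, and (15) gives the second formula.

(d) Cut $(y,x]$ into intervals $\mathcal J$ of length at most $\varrho$. The transfer matrix across $\mathcal J$ is
$$1-i\zeta A|\mathcal J|+\sum_{x_k\in\mathcal J}(q_ke_{\alpha_k}-\bar q_ke_{-\alpha_k})+O(\beta_{\mathcal J}^2),\qquad \beta_{\mathcal J}=|\mathcal J|+\sum_{x_k\in\mathcal J}|q_k| .$$
By Cauchy–Schwarz, $\sum\beta_{\mathcal J}\le C$ and $\sum\beta_{\mathcal J}^2\le C(\varrho+h_\nu)$. The sum over sites equals $\int_{\mathcal J}Q^\nu+O(h_\nu^{1/2})$, so it tends to $\int_{\mathcal J}Q$. The matrix $\mathcal T_Q$ has the corresponding expansion. Hence $\limsup\|\mathcal T_{Q^\nu}-\mathcal T_Q\|\le C\varrho$, and $\varrho$ is arbitrary.

Under strong convergence the tails are uniformly small. Then $u_j$ and $w_j$ converge by (14), and (15) converges away from the zeros of the limiting $\tau_j$. $\square$

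*Inverse problem*

We now drop the reduction and take $(q,r)$ small in $\ell^1$. Let $\mathcal W$ be the Banach algebra of absolutely convergent Fourier series on $|\mu|=1$. The monodromy matrix $T$ has entries in $\mathcal W$ and depends holomorphically on the fields.

There is exactly one site with $n_k=0$ for each $\alpha\in\Delta_A$. Let $S(\hat q,\hat r)\in G$ be the ordered product of the $U_k$ over these sites, with fields $\hat q_\alpha,\hat r_\alpha$. The map $(l,\hat q,\hat r)\mapsto lS(\hat q,\hat r)l$, with $l\in L$, has invertible differential at $(1,0,0)$. Applying its local inverse at each $\mu$, we obtain a unique factorisation near the identity:
$$T(\mu)=l(\mu)\,S\big(\hat q(\mu),\hat r(\mu)\big)\,l(\mu).\tag{16}$$
The functions $\hat q_\alpha,\hat r_\alpha$ are convergent power series in the entries of $T-1$, so they lie in $\mathcal W$. They are our spectral data.

**Theorem 3.** *The map $(q,r)\mapsto(\hat q,\hat r)$ is a biholomorphism between neighbourhoods of $0$ in $\ell^1\times\ell^1$ and in $\mathcal W^{2|\Delta_A|}$. In these neighbourhoods the flow of $H_f$ is*
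$$\partial_t\hat q_\alpha=\alpha(f(\mu))\,\hat q_\alpha,\qquad \partial_t\hat r_\alpha=-\alpha(f(\mu))\,\hat r_\alpha .\tag{17}$$

*Proof.* The differential at $0$ is the Fourier series map
$$\hat q_\alpha=\sum_{\alpha_k=\alpha}q_k\mu^{n_k},\qquad \hat r_\alpha=\sum_{\alpha_k=\alpha}r_k\mu^{-n_k},$$
which is an isomorphism. So the inverse function theorem applies.

By locality the flow is locally defined on $\ell^1$, and $V_k\to f$ in $\mathcal W$ as $|k|\to\infty$. Hence (4) gives $\dot T=[f,T]$. Conjugation by $e^{tf}$ fixes $l$ and multiplies $\hat q_\alpha$ and $\hat r_\alpha$ by $e^{\pm t\alpha(f)}$. $\square$

Since $\mathfrak g$ is simple, $\Delta_A$ spans $\mathfrak h^*$. So (17) also shows that $f\mapsto H_f$ is injective, and the hierarchy is infinite.

## 4 r-matrix and action-angle variables

In this section $A$ is regular, so $\mathfrak l=\mathfrak z=\mathfrak h$. Let $J$ act as $\pm1$ on $\mathfrak n^\pm$ and as $0$ on $\mathfrak h$. Let $\mathcal H$ act as $\operatorname{sgn}n$ on $\mathfrak h\mu^n$ and as $0$ on $\mathfrak n^\pm$. The operator $\mathcal H$ is skew for $\langle\,,\rangle$, and $R_k\to\pm J+\mathcal H$ strongly on $\mathfrak g\otimes\mathcal W$ as $k\to\pm\infty$.

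Let $F$ be a function of $T$ with $dF=\langle X,dT\,T^{-1}\rangle$ and $X\in\mathfrak g\otimes\mathcal W$. Put $Y=T^{-1}XT$. Lemma 1 applies with $X_k=\operatorname{Ad}(\cdots U_{k+2}U_{k+1})^{-1}X$. For two such functions the sum over sites telescopes to $\frac12\langle X_k',R_kX_k\rangle\big|_{-\infty}^{+\infty}$, that is,
$$\{F',F\}=\tfrac12\langle X',(J+\mathcal H)X\rangle+\tfrac12\langle Y',(J-\mathcal H)Y\rangle .\tag{18}$$

**Theorem 4.** *Write $\hat q_\alpha=\sum\hat q_{\alpha,n}\mu^n$ and $\hat r_\alpha=\sum\hat r_{\alpha,n}\mu^{-n}$. Near the origin of $\ell^1\times\ell^1$, the only nonzero brackets of these coefficients are $\{\hat q_{\alpha,n},\hat r_{\alpha,n}\}=1/\kappa_\alpha$. Moreover,*
$$H_f=\sum_{\alpha\in\Delta_A}\kappa_\alpha\oint\alpha(f)\,\hat q_\alpha\hat r_\alpha\,\frac{d\mu}{2\pi i\mu}.\tag{19}$$

*Proof.* Write $l=e^{\gamma/2}$ in (16), and set $I=\frac12\sum\hat q_\alpha\hat r_\alpha\alpha^\vee$. We first express $\gamma$ through $I$. By continuity we may assume here that the fields have finite support.

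By (9), the diagonal factors in the two Gauss decompositions of $T$ are $e^\lambda$ and $e^{\tilde\lambda}$, where $\lambda=\sum\lambda_k$ and $\tilde\lambda=\sum\tilde\lambda_k$. Their entries are ratios of principal minors of $T$. These minors are therefore polynomials in $\mu$ and in $\mu^{-1}$ respectively, and they are close to $1$ in $\mathcal W$. So $\lambda$ and $\tilde\lambda$ converge on the circle. The first has no negative powers, the second has no positive powers, and their constant terms are opposite.

Apply (9) to fields supported on the sites with $n_k=0$. Then $T=S$ does not depend on $\mu$, so $S\in N^+e^{-I}N^-$ and $S\in N^-e^{I}N^+$. Thus (16) gives $\lambda=\gamma-I$ and $\tilde\lambda=\gamma+I$. Comparing Fourier coefficients, we find
$$\gamma=-\mathcal HI,\qquad H_f=2\langle f,I\rangle .$$
The second identity is (19).

Now let $\{\,,\}_0$ be the bracket of the statement, and regard $T=e^{\gamma/2}Se^{\gamma/2}$ as a function of $(\hat q,\hat r)$. Then
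$$dF=\langle e^{-\gamma/2}Xe^{\gamma/2},dS\,S^{-1}\rangle+2\langle\theta,dI\rangle,\qquad \theta=\tfrac14\mathcal H(X+Y).\tag{20}$$
We compute $\{F',F\}_0$ term by term.

For the bracket of the two first terms, apply the telescoping argument at each $\mu$ to the finite product $S$. Since $J$ commutes with conjugation by $e^{\gamma/2}$, the result is $\frac12\langle X',JX\rangle+\frac12\langle Y',JY\rangle$.

For fixed $\theta$, the function $2\langle\theta,I\rangle$ generates the flow $\dot S=[\theta,S]$, which preserves $I$. So the two second terms commute, and the cross terms are
$$\tfrac14\langle X'-Y',\mathcal H(X+Y)\rangle-\tfrac14\langle X-Y,\mathcal H(X'+Y')\rangle=\tfrac12\langle X',\mathcal HX\rangle-\tfrac12\langle Y',\mathcal HY\rangle .$$

The total is (18). The coefficients $\hat q_{\alpha,n}$ and $\hat r_{\alpha,n}$ are themselves functions of $T$ of the kind considered, so the theorem follows. $\square$

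The actions are thus $\kappa_\alpha\hat q_\alpha(\mu)\hat r_\alpha(\mu)$. Where the data do not vanish, the conjugate angles are $\frac12\log(\hat q_\alpha/\hat r_\alpha)$.

## 5 Continuum limit

**Theorem 5.** *Impose the compact reduction. Let $f(\zeta)$ index an AKNS flow, and let $f_h$ be admissible with $f_h(e^{-ih\zeta})\to f(\zeta)$ locally uniformly in $\mathbb C$. Let $Q^h(t)$ solve the lattice flow of $f_h$, with $Q^h(0)\to Q_0\in\mathcal P$ in $L^2$. Then*
$$Q^h(t)\to\mathcal E_{tf}Q_0\quad\text{in }L^2\text{ as }h\to0,$$
*uniformly for $t$ in bounded intervals. The limit depends only on $tf$ and $Q_0$. It is jointly continuous in $(t,Q_0)$ and has the same norm as $Q_0$. Every Schwartz solution of the AKNS flow satisfies $Q(t)=\mathcal E_{tf}Q(0)$.*

Such approximations exist for every $f$ and $Q_0$. One may take $f_h=f\big(i(\mu-\mu^{-1})/2h\big)$, and let $q_k$ be the integral over $\Sigma_k$ of the $e_{\alpha_k}$-component of $Q_0$.

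*Proof.* Let $\mathcal N$ be the set of $G$-valued meromorphic functions $M$ on $\mathbb C_+$ with $[M]<\infty$ and $M(i\eta)\to1$ as $\eta\to\infty$. It is a group. By Theorem 2(b), it contains $m_Q(x)$ for all $Q\in\mathcal P$ when $h=0$.

**Step 1: uniqueness.** Let $\Xi$ be entire, $G$-valued and unitary on $\mathbb R$. Then $\Xi(\bar\zeta)^\dagger=\Xi(\zeta)^{-1}$, and $\log\|\Xi\|$ is subharmonic. If $D$ is the unit disc centred at $\zeta_0$ and $D^*$ is its mirror image, the mean value inequality gives
$$\log\|\Xi(\zeta_0)\|\le C\int_{(D\cup D^*)\cap\mathbb C_+}\log\|\Xi\|\,d^2\zeta .\tag{21}$$
In particular, if $\Xi\in\mathcal N$, then $\Xi$ is bounded, and $\Xi=1$ by Liouville's theorem.

We call an entire $G$-valued $\Phi(x,\cdot)$, unitary on $\mathbb R$, a *frame* for $(Q_0,tf)$ at $x$ if
$$M(x)=\Phi(x)\,m_{Q_0}(x)\,e^{-tf}\in\mathcal N .$$
Two frames satisfy $\Phi'\Phi^{-1}=M'M^{-1}\in\mathcal N$. So there is at most one.

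**Step 2: convergence of frames.** Take $h_\nu\to0$ and $t_\nu\to t$, and fix $x$. Write $Q^\nu$, $f_\nu$, $m^\nu$ for the objects at mesh $h_\nu$. By (13),
$$\Phi^\nu(x,t_\nu)=m^\nu(x,t_\nu)\,e^{t_\nu f_\nu}\,m^\nu(x,0)^{-1}\qquad\text{in }\mathbb C_+ .$$
The norms $\|Q^\nu(t)\|$ are conserved, so Theorem 2(b) holds uniformly in $\nu$. Together with (21), this shows that the $\Phi^\nu$ are locally bounded in $\mathbb C$.

Let $\Phi(x)$ be the limit of a subsequence. By Theorem 2(d), $m^\nu(x,t_\nu)$ converges along it to $M(x)=\Phi(x)m_{Q_0}(x)e^{-tf}$ outside a discrete set. Theorem 2(b) and Fatou's lemma give
$$[M(x)]\le C,\qquad \|M(x)-1\|\le C\eta^{-1/2}\quad(\eta\ge\eta_0),\tag{22}$$
with constants independent of $x$. So $\Phi(x)$ is the frame. By Step 1, the whole sequence converges to it.

**Step 3: weak convergence.** Let $\tilde Q$ be a weak limit point of $Q^\nu(t_\nu)$. By (13) and Theorem 2(d),
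$$\mathcal T_{\tilde Q}(x,y)=\Phi(x)\,\mathcal T_{Q_0}(x,y)\,\Phi(y)^{-1}.\tag{23}$$
A potential is determined by its transfer matrices, so $\tilde Q$ depends only on $(Q_0,tf)$. We denote it by $\mathcal E_{tf}Q_0$. Thus $Q^\nu(t_\nu)$ converges weakly to $\mathcal E_{tf}Q_0$, and $\|\mathcal E_{tf}Q_0\|\le\|Q_0\|$.

For a Schwartz solution, the matrix $\Phi$ in (13) is a frame. Hence (23) gives $Q(t)=\mathcal E_{tf}Q(0)$.

**Step 4: no loss of norm.** Put $B(x)=m_{\tilde Q}(x)^{-1}M(x)\in\mathcal N$. By (23) and Theorem 2(a),
$$B(x)=e^{-i\zeta Ax}B(0)e^{i\zeta Ax}.$$
For large $\eta$, the left side is bounded in $x\in\mathbb R$, by (22) and Theorem 2(b). This forces $B$ to commute with $A$ for large $\eta$, and then for all $\zeta$ by analytic continuation. As $B$ is $G$-valued, it takes values in $L$, so it commutes with $f$. Therefore
$$\Phi^{-1}m_{\tilde Q}\,e^{tf}=m_{Q_0}e^{-tf}B^{-1}e^{tf}=m_{Q_0}B^{-1}\in\mathcal N .$$
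So $\Phi^{-1}$ is the frame for $(\tilde Q,-tf)$, and (23) gives $\mathcal E_{-tf}\tilde Q=Q_0$. Applying Step 3 to $\tilde Q$ yields $\|Q_0\|\le\|\tilde Q\|$.

Hence $\|Q^\nu(t_\nu)\|=\|Q^\nu(0)\|\to\|\tilde Q\|$. The weak convergence is therefore strong.

**Step 5: continuity and uniformity.** Let $(t_\nu,Q_0^\nu)\to(t,Q_0)$. By Step 4 we can choose $h_\nu\to0$ and lattice solutions that lie within $1/\nu$ of $Q_0^\nu$ at time $0$, and within $1/\nu$ of $\mathcal E_{t_\nu f}Q_0^\nu$ at time $t_\nu$. Steps 2–4 applied to these solutions give $\mathcal E_{t_\nu f}Q_0^\nu\to\mathcal E_{tf}Q_0$.

Finally, convergence along all sequences $t_\nu\to t$ to a continuous limit is uniform on bounded intervals. $\square$

For example, $h^{-2}iA(\mu+\mu^{-1}-2)\to-i\zeta^2A$. So, after the time rescaling by $h^{-2}$, the lattice (11) converges to the Manakov system $iu_t+u_{xx}+2|u|^2u=0$, $u\in\mathbb C^N$. For regular $A$ and $f$ linear in $\zeta$, the limit is the $N$-wave system of $\mathfrak g$, with arbitrary real characteristic speeds.

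## 6 Concluding remarks

Canonical brackets, locality and one-field reductions can be kept together for every generalised AKNS hierarchy with real $A$. The results have three limitations.

First, the inverse problem is solved only near the vacuum, so it does not cover the discrete spectrum treated in [1] for the $2\times2$ case. The action-angle variables also require $A$ to be regular. Theorem 5 has neither restriction.

Second, the proof of Theorem 5 uses the unitarity of the jumps. Noncompact reductions, including the defocusing case treated in rank one in [11], need another argument.

Third, we have not constructed a second Poisson structure or a recursion operator. These, together with Bäcklund transformations and a quantum version of (3), are natural next problems.
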